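\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alem}{Lemma}
\renewcommand{\thealem}{A.\arabic{alem}}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}

\begin{document}

\title[A short proof of a reconstruction theorem]{A short proof of the Kian--Yamamoto reconstruction theorem for source terms in diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kian and Yamamoto studied a diffusion equation of order $\alpha\in(0,2)$ in a cylinder, with a source whose unknown factor does not depend on the axial variable. They showed that this factor solves a well-posed equation built from the trace of the solution on one end of the cylinder. We derive their theorem from a single energy estimate for the stationary problem. By the Plancherel theorem, this estimate makes the reconstruction operator a contraction in a weighted norm. The argument treats all orders and both lateral boundary conditions at once. It uses no Mittag-Leffler functions, fractional powers, Gronwall inequalities or elliptic regularity assumptions.
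\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement}
Fix $d\geq2$, $T,\ell>0$, $\alpha\in(0,2)$ and a bounded $\mathcal C^2$ domain $\omega\subset\R^{d-1}$. We write $x=(x',x_d)$ and
\[
I=(-\ell,\ell),\quad \Omega=\omega\times I,\quad Q=(0,T)\times\Omega,\quad S=(0,T)\times\omega,\quad D=\partial_{x_d}.
\]
We call $\omega\times\{\pm\ell\}$ the \emph{ends} of the cylinder, and we denote by $\phi(\ell)$ the trace of a function $\phi$ at $x_d=\ell$. Let $\mathcal A=-\operatorname{div}(a\nabla\,\cdot\,)$, where the real symmetric matrix $a=(a_{ij})\in\mathcal C^2(\overline\Omega)$ is uniformly positive definite and
\begin{equation}\label{aa}
a_{jd}(x',\pm\ell)=0,\quad x'\in\omega,\ j<d.
\end{equation}
For $n\in\{0,1\}$ the direct problem is
\begin{equation}\label{eq}
\left\{\begin{aligned}
\partial_t^\alpha u+\mathcal Au&=F &&\text{in }Q,\\
Du&=0 &&\text{on }(0,T)\times\omega\times\{\pm\ell\},\\
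\partial_\nu^nu&=0 &&\text{on }(0,T)\times\partial\omega\times I,\\
\partial_t^ku_{|t=0}&=0 &&\text{in }\Omega,\text{ for integers }0\leq k<\alpha.
\end{aligned}\right.
\end{equation}
Here $\partial_t^\alpha$ is the Caputo derivative, and the lateral condition is of Dirichlet type for $n=0$ and of Neumann type for $n=1$. Section \ref{prelim} gives the precise meaning of \eqref{eq}. The inverse problem is to find $F$ from $u(\ell)$.

\subsection{Obstruction against the uniqueness}
Adding a function of $\mathcal C_0^\infty(Q)$ to $u$ changes $F$ and leaves all boundary data unchanged. Some structure is therefore needed. As in \cite{KY}, we take
\begin{equation}\label{source}
F(t,x)=f(t,x')R(t,x),
\end{equation}
where $R$ is given and $f$ is unknown.

\subsection{Motivations}
Sources of this form model evolving heat or pollution sources in thin or layered media; see \cite[Section 1.3]{KY}. The main reconstruction theorem of Kian and Yamamoto \cite[Theorem 1.2]{KY} allows one to compute $f$ by successive approximations. Our aim is to give a short proof of it that uses only basic Hilbert space tools.

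\subsection{Known results}
For a parabolic equation in a half space, sources of the form \eqref{source} were reconstructed by Isakov \cite[Section 6.3]{I}. The proof in \cite{KY} represents $u$ and $Du$ through two families of Mittag-Leffler operators. A first fixed point argument and a Gronwall inequality control $Du$. Elliptic regularity and interpolation then bound the trace of $D^2u$ by a weakly singular integral. A second fixed point argument and a singular Gronwall inequality conclude. Jin, Kian and Zhou \cite{JKZ} added a perturbation argument to this scheme and treated time-dependent coefficients, for $\alpha<1$ and $n=0$.

Two related problems have been solved for the Laplacian by expanding in the variables on which the unknown does not depend. Ashurov and Mukhiddinova \cite{AM} use sine series and energy estimates in a rectangle, with $\alpha<1$, data on an interior segment and a smallness condition. They trace their method to Bubnov and Dzhamalov. Mukhiddinova \cite{M} treats an integral observation without smallness, and obtains uniqueness with an exponential weight in time.

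\subsection{Preliminary properties}\label{prelim}
Functions are complex valued, and $(\cdot,\cdot)$ and $\norm{\cdot}$ refer to $L^2(\Omega)$. Put $W=H_0^1(\omega)$ if $n=0$ and $W=H^1(\omega)$ if $n=1$. Let $A$ be the nonnegative self-adjoint operator on $L^2(\Omega)$ associated with the form $(a\nabla U,\nabla\phi)$ on
\[
V=L^2(I;W)\cap H^1(I;L^2(\omega))\subset H^1(\Omega).
\]
By \eqref{aa}, the natural condition on the ends is $DU=0$. Thus $A$ is the realization of $\mathcal A$ with the boundary conditions of \eqref{eq}, where $\partial_\nu=\nu\cdot a\nabla$ is the conormal derivative and $\nu$ is the outer unit normal. This is the reading of $\partial_\nu$ required by the orthonormal eigenfunction expansions in \cite[Appendix]{KY}. (The Euclidean normal derivative gives a symmetric operator only when $a\nu$ is parallel to $\nu$, and then the two conditions coincide.)

We extend $F$ by zero for $t>T$ and write $\hat v(p)=\int_0^\infty e^{-pt}v(t)\,dt$. The notion of solution is that of \cite[Definition 1.1]{KY}.

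\begin{defn}\label{weak}
A weak solution of \eqref{eq} is the restriction to $Q$ of a function $v\in L^2_{\rm loc}(\R_+;L^2(\Omega))$ such that $e^{-\epsilon t}v\in L^1(\R_+;L^2(\Omega))$ for all $\epsilon>0$ and $\hat v(p)=(A+p^\alpha)^{-1}\hat F(p)$ for all $p>0$.
\end{defn}

There is at most one weak solution, because the Laplace transform is injective. Existence is proved below. As usual, the relation $\partial_t^\alpha u=y\in L^2(Q)$, together with the zero initial conditions, means that
\[
u(t)=J^\alpha y(t):=\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}y(s)\,ds.
\]

\subsection{Main result}

\begin{thm}\label{main}
Let $n\in\{0,1\}$. Suppose that $R,DR\in L^\infty(Q)$, that $|R(\ell)|\geq c>0$ on $S$, and that
\begin{equation}\label{Da}
Da_{ij}(x',\pm\ell)=0,\quad x'\in\omega,\ i,j<d.
\end{equation}
Then the following statements hold.
\begin{enumerate}
\item[(i)] For each $f\in L^2(S)$, problem \eqref{eq}--\eqref{source} has a unique weak solution $u$, and
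\[
u\in H^3(I;L^2(S)),\qquad \partial_t^\alpha u,\ \mathcal Au\in H^1(I;L^2(S)).
\]
In particular, an element of $L^2(S)$ is defined by
\begin{equation}\label{h}
h=\frac{[\partial_t^\alpha u+(\mathcal A+a_{dd}D^2)u](\ell)}{R(\ell)}.
\end{equation}
\item[(ii)] There is a bounded linear operator $\mathcal H$ on $L^2(S)$ such that each $f$ and the corresponding $h$ satisfy
\begin{equation}\label{fix}
f=h+\mathcal Hf.
\end{equation}
This equation is well-posed: for any $h\in L^2(S)$ it has exactly one solution in $L^2(S)$, namely $f=\sum_{k\geq0}\mathcal H^kh$, and $\norm{f}_{L^2(S)}\leq C\norm{h}_{L^2(S)}$ with $C$ independent of $h$.
\item[(iii)] Conversely, if $h,f\in L^2(S)$ satisfy \eqref{fix}, then \eqref{h} holds for the solution $u$ of \eqref{eq}--\eqref{source}.
\end{enumerate}
\end{thm}

As observed in \cite{KY}, the function $h$ can be computed from the measurement $u(\ell)$. The formula is given in Remark \ref{data}.

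\subsection{Comments about the result}
Theorem \ref{main} contains \cite[Theorem 1.2]{KY}, and its hypotheses are weaker in two respects. In \cite{KY}, condition \eqref{Da} is imposed throughout $\Omega$. Moreover, $H^2(\Omega)$ regularity is assumed there for two realizations of $\mathcal A$, in conditions (H0$n$) and (H1$n$). We do not discuss the separate stability estimate \cite[Theorem 1.4]{KY}, which concerns another boundary value problem, nor the time-dependent coefficients of \cite{JKZ}.

We keep from \cite{KY} the idea of restricting the equation to $x_d=\ell$, which identifies $\mathcal Hf$ with a multiple of $D^2u(\ell)$. The simplification lies in the estimate of this trace. We test the stationary equation $(A+z)U=G$ with $U$, $-D^2U$ and $D^4U$. Conditions \eqref{aa} and \eqref{Da} make every boundary term vanish. The resulting estimate gives both the regularity in (i) and the smallness of $\mathcal H$. No auxiliary problem for $Du$ has to be solved, and the lateral boundary plays no role.

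The general devices are classical: Galerkin approximation in a special basis \cite{Li}, the passage from elliptic estimates with a parameter to evolution equations \cite{AV}, and Bielecki's exponential weight \cite{B}. As noted above, expansions in the axial variable and such a weight appear for related inverse problems in \cite{AM,M}.

\subsection{Outline}
Section 2 contains the proof, followed by two remarks that it does not use. The Appendix states the two textbook results on which it relies.

\section{Proof of Theorem \ref{main}}

Let $\norm{U}_k^2=\sum_{j\leq k}\norm{D^jU}^2$ define the norm of $H^k(I;L^2(\omega))$. For $\sigma\geq1$ we also use the weighted norms
\[
\norm{u}_{k,\sigma}=\norm{e^{-\sigma t}u}_{H^k(I;L^2(S))},\qquad |f|_\sigma=\norm{e^{-\sigma t}f}_{L^2(S)}.
\]
In this section, constants depend only on $\alpha$, $\Omega$, $a$ and $R$.

Let $z\neq0$ with $\theta=\arg z\in[-\alpha\pi/2,\alpha\pi/2]$, and put $b(U,\phi)=z(U,\phi)+(a\nabla U,\nabla\phi)$. Since $\cos(\theta/2)\geq\cos(\alpha\pi/4)>0$, there is $\kappa>0$ such that
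\begin{equation}\label{coer}
|b(\phi,\phi)|\geq\Re\big(e^{-i\theta/2}b(\phi,\phi)\big)\geq\kappa\big(|z|\norm{\phi}^2+\norm{\nabla\phi}^2\big),\quad\phi\in H^1(\Omega).
\end{equation}
In particular, $z(A+z)^{-1}$ has norm at most $1/\kappa$ on $L^2(\Omega)$. The main step is the following refinement of this bound.

\begin{lem}\label{stat}
Let $|z|\geq1$, $|\arg z|\leq\alpha\pi/2$ and $G\in H^1(I;L^2(\omega))$. Then $U=(A+z)^{-1}G$ satisfies
\begin{equation}\label{key}
|z|\norm{U}_1+|z|^{1/2}\norm{U}_2+\norm{\nabla U}_2\leq C\norm{G}_1,
\end{equation}
and $DU$ vanishes on the ends.
\end{lem}

\begin{proof}
The functions $e_j(x_d)=\cos\big(j\pi(x_d+\ell)/(2\ell)\big)$, $j\geq0$, form an orthogonal basis of both $L^2(I)$ and $H^1(I)$. Hence the closed subspaces
\[
V_N=\Big\{\sum_{j=0}^Nw_j(x')e_j(x_d):\ w_j\in W\Big\}
\]
have dense union in $V$. By \eqref{coer} and Lemma \ref{LM}, there is a unique $U_N\in V_N$ with
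\begin{equation}\label{gal}
b(U_N,\phi)=(G,\phi),\quad\phi\in V_N,
\end{equation}
and $U_N\to U$ in $V$. It suffices to prove the lemma for $U_N$ with $C$ independent of $N$, since both conclusions then pass to the limit by weak compactness. From now on we write $U$ for $U_N$. This function is smooth in $x_d$. Its even derivatives $D^{2k}U$ lie in $V_N$, and its odd derivatives $D^{2k+1}U$ vanish on the ends.

Call a vector \emph{horizontal} if its last component is zero, and \emph{vertical} if all its other components are zero. On the ends, $\nabla D^jU$ is horizontal for even $j$ and vertical for odd $j$. There, $a$ preserves both types of vectors by \eqref{aa}, and $Da$ maps horizontal vectors to vertical ones by \eqref{Da}. So $X=a\nabla U$ is horizontal and $DX=a\nabla DU+(Da)\nabla U$ is vertical on the ends, which gives
\begin{equation}\label{orth}
X\cdot\nabla D\overline U=X\cdot\nabla D^3\overline U=DX\cdot\nabla D^2\overline U=0\quad\text{for }x_d=\pm\ell.
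\end{equation}

For $k=0,1,2$, take $\phi=(-1)^kD^{2k}U$ in \eqref{gal}. Integrate by parts in $x_d$, $k$ times on the left and, if $k\geq1$, once on the right. The boundary terms coming from $(X,\nabla\phi)$ are those in \eqref{orth}. All the others contain an odd derivative of $U$ as a factor. Therefore
\begin{equation}\label{energy}
z\norm{D^kU}^2+(D^kX,\nabla D^kU)=
\begin{cases}
(G,U),&k=0,\\
(DG,DU),&k=1,\\
-(DG,D^3U),&k=2.
\end{cases}
\end{equation}
Set $E_k=(|z|\norm{D^kU}^2+\norm{\nabla D^kU}^2)^{1/2}$. By the Leibniz rule, the left side of \eqref{energy} differs from $b(D^kU,D^kU)$ by at most $CE_k\sum_{j<k}E_j$. The right side has modulus at most $|z|^{-1/2}\norm{G}_1E_k$ for $k=0,1$, and at most $\norm{G}_1E_2$ for $k=2$. Using \eqref{coer} and cancelling a factor $E_k$, we get
\[
E_0\leq C|z|^{-1/2}\norm{G}_1,\quad E_1\leq C\big(E_0+|z|^{-1/2}\norm{G}_1\big),\quad E_2\leq C\big(E_0+E_1+\norm{G}_1\big).
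\]
Since $|z|\geq1$, this yields $|z|^{1/2}(E_0+E_1)+E_2\leq C\norm{G}_1$, and \eqref{key} follows.
\end{proof}

\noindent\textbf{Proof of (i).}
Let $f\in L^2(S)$ and $F=fR$. Since $DF=fDR$, we have $\norm{F}_{1,\sigma}\leq C|f|_\sigma$.

The function $p\mapsto p^\alpha(A+p^\alpha)^{-1}\hat F(p)$ is holomorphic for $\Re p>0$, and its norm is at most $\norm{\hat F(p)}/\kappa$. By Lemma \ref{PW}, it equals $\hat y$ for some $y\in L^2(\R_+;L^2(\Omega))$. Put $v=J^\alpha y$. Young's inequality shows that $e^{-\epsilon t}v$ lies in $(L^1\cap L^2)(\R_+;L^2(\Omega))$ for all $\epsilon>0$, and
\[
\hat v(p)=p^{-\alpha}\hat y(p)=(A+p^\alpha)^{-1}\hat F(p),\quad\Re p>0.
\]
Thus $u=v_{|Q}$ is the weak solution, and $\partial_t^\alpha u=y_{|Q}$. Inverting the relation $\hat y+\mathcal A\hat v=\hat F$ gives $\partial_t^\alpha u+\mathcal Au=F$ in $Q$.

On the line $\Re p=\sigma\geq1$, apply Lemma \ref{stat} with $z=p^\alpha$ and $G=\hat F(p)$. Then $U=\hat v(p)$, $zU=\hat y(p)$ and $|z|\geq\sigma^\alpha$. Square \eqref{key} and integrate along this line. The transform in $t$ commutes with derivatives in $x$, so the Plancherel theorem, followed by restriction to $t<T$, gives
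\begin{equation}\label{time}
\norm{\partial_t^\alpha u}_{1,\sigma}+\sigma^{\alpha/2}\norm{u}_{2,\sigma}+\norm{\nabla u}_{2,\sigma}\leq C\norm{F}_{1,\sigma}\leq C|f|_\sigma.
\end{equation}
Hence $u\in H^3(I;L^2(S))$, and both $\partial_t^\alpha u$ and $\mathcal Au=F-\partial_t^\alpha u$ belong to $H^1(I;L^2(S))$. Also, $Du$ vanishes on the ends because $D\hat v(p)$ does.\qed

\medskip
\noindent\textbf{Proof of (ii) and (iii).}
Write $u_f$ for the solution with source $fR$, and $h_f$ for the corresponding function \eqref{h}. Define the linear operator
\[
\mathcal Hf=-\frac{a_{dd}(\ell)}{R(\ell)}\,D^2u_f(\ell).
\]
By (i), we may take the trace of $\partial_t^\alpha u_f+\mathcal Au_f=fR$ at $x_d=\ell$. This gives
\begin{equation}\label{id}
h_f=f-\mathcal Hf,\quad f\in L^2(S).
\end{equation}
So a pair $(h,f)$ satisfies \eqref{fix} if and only if $h=h_f$. This proves \eqref{fix} and (iii).

It remains to bound $\mathcal H$. For $\phi\in H^1(I;L^2(S))$, integrating the derivative of $(x_d+\ell)|\phi(x_d)|_\sigma^2$ over $I$ shows that $|\phi(\ell)|_\sigma^2\leq C\norm{\phi}_{0,\sigma}\norm{\phi}_{1,\sigma}$. We take $\phi=D^2u_f$ and use \eqref{time}:
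\[
|\mathcal Hf|_\sigma^2\leq C\norm{u_f}_{2,\sigma}\norm{\nabla u_f}_{2,\sigma}\leq C\sigma^{-\alpha/2}|f|_\sigma^2.
\]
Fix $\sigma$ so large that $C\sigma^{-\alpha/2}\leq1/4$. Then $\mathcal H$ has norm at most $1/2$ for $|\cdot|_\sigma$, which is an equivalent norm on $L^2(S)$. Hence, for every $h\in L^2(S)$, equation \eqref{fix} has the unique solution $f=\sum_{k\geq0}\mathcal H^kh$, and
\[
\norm{f}_{L^2(S)}\leq e^{\sigma T}|f|_\sigma\leq2e^{\sigma T}|h|_\sigma\leq2e^{\sigma T}\norm{h}_{L^2(S)}.
\]
The theorem is proved.\qed

\begin{rmk}\label{data}
Let $g=u(\ell)$. By \eqref{time}, $u$ is a $\mathcal C^1$ function of $x_d\in\overline I$ with values in $L^2(0,T;H^1(\omega))$. Since $Du(\ell)=0$ and \eqref{aa} holds, the field $X=a\nabla u$ satisfies, at $x_d=\ell$,
\[
X_i=\sum_{j<d}a_{ij}\partial_{x_j}g\quad(i<d),\qquad DX_d=a_{dd}D^2u+\sum_{j<d}(Da_{dj})\partial_{x_j}g.
\]
The trace commutes with $J^\alpha$ and with $\partial_{x_i}$ for $i<d$. Therefore, as distributions on $S$,
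\[
R(\ell)h=\partial_t^\alpha g-\sum_{i,j<d}\partial_{x_i}\big(a_{ij}(\ell)\partial_{x_j}g\big)-\sum_{j<d}(Da_{dj})(\ell)\,\partial_{x_j}g.
\]
Thus Theorem \ref{main} reconstructs $f$ from $g$.
\end{rmk}

\begin{rmk}
Let $n=0$ and assume conditions (H00) and (H10) of \cite{KY}. They state that $\norm{\phi}_{H^2(\Omega)}\leq C(\norm{\mathcal A\phi}+\norm{\phi})$ on the domains of the Dirichlet realization of $\mathcal A$ and of $A$, respectively. Lemma \ref{stat} can then be proved in a few lines, even without \eqref{Da}. Indeed, \eqref{coer} and (H10) give $|z|\norm{U}+\norm{U}_{H^2(\Omega)}\leq C\norm{G}$. Hence $w=DU\in H^1_0(\Omega)$ solves
\[
(\mathcal A+z)w=DG+\operatorname{div}((Da)\nabla U),
\]
and the right side has norm at most $C\norm{G}_1$. By \eqref{coer} and (H00),
\[
|z|\norm{w}+|z|^{1/2}\norm{\nabla w}+\norm{w}_{H^2(\Omega)}\leq C\norm{G}_1,
\]
and \eqref{key} follows. So in this case Theorem \ref{main} holds without \eqref{Da}. This shortcut does not apply directly when $n=1$, since $D$ need not preserve the conormal condition.
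\end{rmk}

\section*{Appendix}

We state here the two classical results used in Section 2. The first is the Lax--Milgram theorem \cite[Chapter 6]{La}, together with C\'ea's estimate.

\begin{alem}\label{LM}
Let $b$ be a bounded sesquilinear form on a Hilbert space $V$ such that $|b(\phi,\phi)|\geq\kappa\norm{\phi}_V^2$ for some $\kappa>0$. Let $L$ be a bounded antilinear functional on $V$. Then every closed subspace $V'$ contains exactly one $U'$ with $b(U',\phi)=L(\phi)$ for all $\phi\in V'$. If $U$ is the solution for the whole space $V$, then $\norm{U-U'}_V\leq\kappa^{-1}\norm{b}\operatorname{dist}(U,V')$.
\end{alem}

The last inequality follows from the identity $b(U-U',U-U')=b(U-U',U-\phi)$ for $\phi\in V'$. The second result combines the theorems of Plancherel and Paley--Wiener \cite[Section 1.8]{ABHN}.

\begin{alem}\label{PW}
Let $E$ be a complex Hilbert space. The Fourier transform, divided by $\sqrt{2\pi}$, is unitary on $L^2(\R;E)$. In particular, if $e^{-\sigma t}v\in(L^1\cap L^2)(\R_+;E)$, then
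\[
\int_\R\norm{\hat v(\sigma+i\tau)}_E^2\,d\tau=2\pi\int_0^\infty e^{-2\sigma t}\norm{v(t)}_E^2\,dt.
\]
The Laplace transform maps $L^2(\R_+;E)$ bijectively onto the space of holomorphic functions $Y:\{\Re p>0\}\to E$ with $\sup_{\sigma>0}\int_\R\norm{Y(\sigma+i\tau)}_E^2\,d\tau<\infty$.
\end{alem}

\end{document}
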